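\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\head}[1]{\par\smallskip\noindent\textit{#1.}\enspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof for two pseudolinear polygons]{A short proof of the
intersection bound for two pseudolinear polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dillencourt, Mount, and Saalfeld conjectured in 1993 that the boundaries of
a simple $m$-gon and a simple $n$-gon cross at most $(m-1)(n-1)+2$ times
when $m$ and $n$ are odd. In 2026, Seo and Ackerman proved this, and Bakaev
extended the bound to pseudolinear polygons.

We give a shorter proof of Bakaev's theorem. The disjoint pairs of sides
are the nodes of a graph with even degrees on a toroidal grid, and merging
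rows and columns reduces this graph to a single diagonal. The geometric
part of the proof needs only the orders in which sides cross.
\end{abstract}

\maketitle

\section{Introduction}

\emph{How often can the boundary of a simple $m$-gon cross the boundary of
a simple $n$-gon?} Dillencourt, Mount, and Saalfeld~\cite{DMS93} raised
this question in 1993 and answered it unless $m$ and $n$ are both odd. For
that case they constructed polygons with $(m-1)(n-1)+2$ crossings, but
their argument for optimality was flawed. Weaker upper bounds were obtained
by {\v C}ern{\'y} et al.~\cite{CKK03} and by Ackerman, Keszegh, and
Rote~\cite{AKR22}. In 2026 the construction was shown to be optimal by
Seo~\cite{Seo26}, with the help of a SAT solver, and by
Ackerman~\cite{Ack26}, with a proof that can be checked by hand.

Bakaev~\cite{Bak26} then established the pseudolinear version proposed in
\cite[Section~10]{AKR22}. By a \emph{pseudoline} we mean the image of a
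proper embedding of $\mathbb R$ into the plane. A finite family of
pseudolines is a \emph{simple arrangement} if every two have a single
common point, at which they cross, and no point lies on three of them. Two
simple polygons $P$ and $Q$ are \emph{pseudolinear} if all their sides are
arcs of different members of one simple arrangement. A vertex then lies
only on the pseudolines of its own two sides. Hence a side of $P$ and a
side of $Q$ are either disjoint or cross once, at an interior point of both.

\begin{theorem}[\cite{Bak26}]\label{thm:main}
Let $m,n\ge3$ be odd. The boundaries of two simple pseudolinear polygons
with $m$ and $n$ sides have at most $(m-1)(n-1)+2$ common points, and this
bound is attained.
\end{theorem}

We give a simpler proof, which assumes only basic plane topology. Like the
earlier proofs, it has a geometric part and a counting part.

The geometric part is the eight-side lemma. It is due to Ackerman, Keszegh,
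and Rote \cite[Lemma~7]{AKR22}, who checked its pseudolinear form by
computer. Bakaev proved that form by adding two pseudolines to the
arrangement with Levi's enlargement lemma. In Section~\ref{sec:eight} we
replace this construction by a comparison of crossing orders. The last step
of our proof is a variant of his trapping argument.

The main simplification is in the counting. Ackerman and Bakaev study the
components of the graph of disjoint pairs of sides, introduced
in~\cite{CKK03}. They use a second geometric lemma about shared sides, cut
and cycle-rank estimates, and a case analysis of stars and triangles.
Section~\ref{sec:count} replaces all of this by a parity count and a short
induction on a toroidal grid. We do not recover Seo's stronger statement
that, for straight sides, this graph has at most three components.

\section{The eight-side lemma}\label{sec:eight}

We borrow the vocabulary of~\cite{Ack26,Bak26}. The sides and vertices of
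$P$ are \emph{blue}, and those of $Q$ are \emph{red}. The \emph{support} of
a side is the pseudoline that carries it, and a \emph{halfplane} is one of
the two closed regions bounded by a support. Since two supports cross only
once, every intersection of halfplanes is \emph{convex}, in the sense that
it meets each support in an interval.

A \emph{corner} is a vertex together with its two sides, called its
\emph{arms}. Given a corner with arms $a,b$, let $H(a)$ be the halfplane
that is bounded by the support of $a$ and contains $b$. Define $H(b)$
symmetrically. The \emph{wedge} of the corner is $W=H(a)\cap H(b)$. A
directed side that crosses first $a$ and then $b$ starts in
$H(b)\setminus H(a)$, enters $W$ at $a$, and leaves $W$ at $b$. A
\emph{crosscut} of $W$ is an arc from $a$ to $b$ through the interior of
$W$. By the Jordan curve theorem, disjoint crosscuts come in the same order
along $a$ as along $b$.

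A \emph{gadget} consists of a blue corner with vertex $u$ and arms $a,b$
and a red corner with vertex $v$ and arms $A,B$, such that $A$ crosses $a$
but not $b$, the arm $B$ crosses $b$ but not $a$, and
\begin{equation}\label{eq:gadget}
 v\in H(a)\iff v\in H(b),\qquad\qquad u\in H(A)\iff u\in H(B).
\end{equation}
It has \emph{type $P$} if $v$ lies in the blue wedge, and \emph{type $Q$}
if $u$ lies in the red wedge. Gadgets are the associated pairs
of~\cite{AKR22}. The earlier papers require a type and
deduce~\eqref{eq:gadget}; see \cite[Observation~2.5]{Ack26}. We go the
other way.

\begin{lemma}\label{lem:type}
Every gadget has at least one type.
\end{lemma}

\begin{proof}
If the gadget does not have type $P$, then $v\notin H(b)$
by~\eqref{eq:gadget}. The arm $A$ runs from $v$ to a point of
$a\subset H(b)$, so it crosses the support of $b$, and it does so outside
$b$. Hence $b$ misses the support of $A$. As $b$ contains a point of
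$B\subset H(A)$, we get $u\in H(A)$. By~\eqref{eq:gadget} the gadget has
type $Q$.
\end{proof}

\begin{lemma}[Parallel crossings]\label{lem:parallel}
Let $x,x'$ be two blue sides and $Y,Y'$ two directed red sides. Suppose
that $Y$ and $Y'$ both cross $x$, in the same direction, and both cross
$x'$, in the same direction. Then
\begin{enumerate}
\item[(i)] $Y$ and $Y'$ meet $x$ and $x'$ in the same order;
\item[(ii)] the support of $Y'$ does not separate $x\cap Y$ from
$x'\cap Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the orders differ, the support of $x$ separates $x'\cap Y$ from
$x'\cap Y'$, and the support of $x'$ separates $x\cap Y$ from $x\cap Y'$.
Then $x$ and $x'$ cross, which is impossible. This proves (i).

Say that $x$ comes first. Let $S$ be the intersection of the halfplane that
$Y,Y'$ enter at $x$ with the halfplane that they leave at $x'$. The
supports of $Y$ and $Y'$ meet $S$ exactly in the pieces of $Y$ and $Y'$
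between $x$ and $x'$. These pieces are disjoint, so the piece of $Y$ misses
the whole support of $Y'$. This proves (ii).
\end{proof}

\begin{lemma}[Eight-side lemma]\label{lem:eight}
If two gadgets have a common type, then some blue arm of one of them is
disjoint from some red arm of the other.
\end{lemma}

\begin{proof}
Suppose that all these pairs cross. Then the eight arms are distinct,
because an arm crosses only one arm of its own gadget. By symmetry between
the colors, let both gadgets have type $P$. Gadget $i\in\{1,2\}$ has blue
vertex $u_i$, blue wedge $W_i$, and red vertex $v_i\in W_i$. Direct every
red arm away from its vertex $v_i$.

Both arms at $v_2$ pass through $W_1$. They enter it across the same blue
arm, namely the one whose halfplane omits $v_2$. Call this arm $a_1$ and
the other one $b_1$. Name $a_2,b_2$ in the same way, using $v_1$. Let
$A_i,B_i$ be the arms at $v_i$ that cross $a_i,b_i$, respectively. Thus
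\[
 A_2,B_2\text{ meet }a_1\text{ before }b_1,\qquad\qquad
 A_1,B_1\text{ meet }a_2\text{ before }b_2.
\]
Both $B_1$ and $B_2$ leave $H(b_1)$ and leave $H(b_2)$. Both $A_1$ and the
reverse of $A_2$ leave $H(a_1)$ and enter $H(a_2)$. So
Lemma~\ref{lem:parallel} applies to $b_1,b_2,B_1,B_2$ and to
$a_1,a_2,A_1,A_2$.

The initial pieces of $A_i$ and $B_i$, up to $a_i$ and $b_i$, form a
crosscut $C_i$ of $W_i$. Hence $W_1$ has three disjoint crosscuts, given by
$C_1,A_2,B_2$, and $W_2$ has three, given by $C_2,A_1,B_1$.

\head{The middle crosscut}
We claim that $C_1$ or $C_2$ is the middle one of its triple. Suppose that
$C_1$ is not, and consider the two statements
\[
 a_1\cap A_1\in H(A_2),\qquad\qquad b_1\cap B_1\in H(B_2).
\]
If the middle crosscut of $W_1$ is $A_2$, only the second is true. If it is
$B_2$, only the first is true. By Lemma~\ref{lem:parallel}(ii), exactly one
of
\[
 a_2\cap A_1\in H(A_2),\qquad\qquad b_2\cap B_1\in H(B_2)
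\]
is true as well. By~\eqref{eq:gadget}, the vertex $u_2$ lies in both of
these halfplanes or in neither. Therefore exactly one of the crosscuts
$A_1,B_1$ is nearer to $u_2$ than $C_2$ is, which proves the claim.

\head{The trapped arm}
By symmetry between the gadgets, let $C_1$ lie between $A_2$ and $B_2$ in
$W_1$. Put
\[
 \Delta=H(A_2)\cap H(B_2)\cap H(b_1),\qquad\qquad K=\Delta\cap H(a_1).
\]
The triangle $\Delta$ is bounded by pieces of the sides $A_2,B_2,b_1$. The
support of $a_1$ meets $\Delta$ in a piece of $a_1$, so the quadrilateral
$K$ is bounded by pieces of $A_2,B_2,b_1,a_1$. The point $a_1\cap A_1$ is
interior to $\Delta$, and $A_1$ crosses none of $A_2,B_2,b_1$. Hence
$A_1\subset\Delta$. In particular $v_1\in\Delta$, so $B_1$ stays in
$\Delta$ until it meets $b_1$. Thus $C_1\subset\Delta\cap W_1=K$.

The side $b_2$ crosses $A_1$, so it meets $\Delta$. Of the sides bounding
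$\Delta$ it crosses only $B_2$. Therefore $b_2\cap B_2\in\Delta$, which
means that $B_2$ meets $b_2$ before $b_1$. By Lemma~\ref{lem:parallel}(i),
so does $B_1$. Hence $B_1$ meets $a_2,b_2,b_1$ in this order, and both
$a_2$ and $b_2$ meet $C_1\subset K$.

Each of $a_2,b_2$ crosses only one of the sides bounding $K$. So
$a_2\cap A_2$ and $b_2\cap B_2$ lie in $K\subset H(a_1)$. In other words,
$A_2$ and $B_2$ both meet $a_1$ before they leave $W_2$. The point
$a_1\cap A_1$ lies between these two crossings on $a_1$, so it is in $W_2$
by convexity. Thus $A_1$ meets $a_1$ before $b_2$, and
$b_2\cap A_1\in\Delta\setminus K$. Now $b_2$ meets both $K$ and
$\Delta\setminus K$. Since $\Delta$ is convex, $b_2$ crosses $a_1$,
contrary to the simplicity of $P$.
\end{proof}

\section{The counting argument}\label{sec:count}

We show that at least $m+n-4$ pairs of a blue and a red side are disjoint.
To do so, we arrange these pairs into the following structure.

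Take a toroidal grid with $m\ge3$ cyclically ordered rows and $n\ge3$
cyclically ordered columns, separated by $m$ horizontal and $n$ vertical
\emph{lines}. Here $m$ and $n$ may have any parity. Place the nodes of a
finite loopless multigraph in the cells, possibly several in one cell, so
that the ends of each edge lie in equal or consecutive rows and in equal or
consecutive columns. An edge \emph{crosses} a line if its ends lie in the
two rows, or the two columns, beside that line. An edge is \emph{diagonal}
if it crosses both a horizontal and a vertical line. The \emph{rows} and
\emph{columns} of an edge are those of its ends. We call the placed graph a
\emph{diagram} if the following hold.
\begin{enumerate}
\item[(D1)] Every node has positive even degree.
\item[(D2)] Every line is crossed by an odd number of edges.
\item[(D3)] No two diagonal edges cross the same pair of lines.
\item[(D4)] Each diagonal edge is labeled $P$ or $Q$, and any two with the
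same label have a \emph{witness}: a node that lies in a row of one and in a
column of the other.
\end{enumerate}

\subsection{The diagram of two polygons}

The next lemma takes the place of the parity argument that produces gadgets
in \cite[Lemma~5]{AKR22} and \cite[Section~3.1]{Bak26}.

\begin{lemma}\label{lem:diagram}
If $m$ and $n$ are odd, the disjoint blue--red pairs of sides are the nodes
of a diagram on an $m\times n$ grid.
\end{lemma}

\begin{proof}
Let the rows be the blue sides and the columns the red sides, in their
cyclic orders. The lines then correspond to the vertices, and a grid point
is a pair $(u,v)$ of a blue and a red vertex. Put one node in each cell
$(p,q)$ with $p\cap q=\varnothing$.

\head{Open cells}
Let $s$ be a side with endpoint $w$, and let $z$ be a vertex of the other
color. Direct the support of $s$ along $s$, away from $w$. Put $[s,w,z]=1$
if $z$ lies to its left, and $[s,w,z]=-1$ otherwise. A cell $(p,q)$ is
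\emph{open} at one of its four grid points $(u,v)$ if
\[
 [p,u,v]\,[q,v,u]=1.
\]
For straight sides, this says that $p$ and $q$ lie on opposite sides of the
straight line through $u$ and $v$. We need three facts.

\smallskip
(a) \emph{At every grid point, an even number of the four cells are open.}
Indeed, in the product of their four expressions every factor occurs twice.

\smallskip
(b) \emph{Let $u$ be an endpoint of $p$, and let $v,v'$ be the endpoints of
$q$. The cell $(p,q)$ is open at exactly one of $(u,v)$ and $(u,v')$ if and
only if $q$ misses the support of $p$.} Indeed, $[q,v',u]=-[q,v,u]$ always
holds, while $[p,u,v']=[p,u,v]$ holds exactly when $q$ misses the support
of $p$. The same is true with the colors exchanged.

\smallskip
(c) \emph{A cell with a node is open at exactly two grid points, and a cell
without a node is open at none.} If $p$ and $q$ are disjoint, one of them
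misses the support of the other, and we apply (b) to both endpoints of that
other side. Suppose that $p$ and $q$ cross, and direct them away from $u$
and $v$. Then $q$ crosses $p$ from left to right exactly when $p$ crosses
$q$ from right to left. So $[p,u,v]=-[q,v,u]$.

\head{The edges}
At each grid point, join the nodes of the open cells in pairs, as (a) and
(c) allow. If all four cells are open, pair the two in each row. If an edge
is diagonal and a third cell at its grid point contains a node, replace the
edge by the path of length two through this node. Before these replacements
every node has degree two, so (D1) holds. Each grid point carries at most
one diagonal edge, so (D3) holds.

For (D2), let $a$ be a side at a blue vertex $u$. The closed curve $Q$
crosses the support of $a$ an even number of times. As $n$ is odd, an odd
number of red sides miss this support. By (b), the cells of row $a$ have an
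odd total number of openings on the line $u$. An edge created at a grid
point of this line uses one of these openings if it crosses the line, and
zero or two otherwise. Hence an odd number of edges cross the line $u$, and
the replacements do not change this number. Vertical lines are treated in
the same way, since $m$ is odd.

\head{The labels}
Consider a diagonal edge that remains, at the grid point $(u,v)$. Name the
arms $a,b$ at $u$ and $A,B$ at $v$ so that the edge joins the cells $(a,B)$
and $(b,A)$. The other two cells contain no node, so $A$ crosses $a$ and
$B$ crosses $b$. The cells $(a,B)$ and $(b,A)$ are open at $(u,v)$, and
$(a,A)$ is not. Therefore
\[
 [a,u,v]=[B,v,u]=-[A,v,u]=-[b,u,v].
\]
With $a$ and $b$ directed away from $u$, the halfplane $H(a)$ is to the
left of $a$ exactly when $H(b)$ is to the right of $b$. The same holds at
$v$. So these equalities give~\eqref{eq:gadget}, and the two corners form a
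gadget. By Lemma~\ref{lem:type} we can label the edge with a type of this
gadget. Then (D4) is Lemma~\ref{lem:eight}.
\end{proof}

\subsection{Merging rows and columns}

\begin{lemma}\label{lem:merge}
A diagram on an $m\times n$ grid has at least $m+n-4$ nodes.
\end{lemma}

\begin{proof}
Among all counterexamples, on grids of all sizes, take one with the least
number $N$ of nodes. By (D2), every row and every column contains a node.
Thus $\max(m,n)\le N\le m+n-5$, and so $m,n\ge5$. By minimality, we cannot
obtain a diagram with $k\in\{1,2\}$ fewer nodes and at most $k$ fewer lines.

\emph{Erasing} a line merges the two rows or columns beside it. Edges that
are still diagonal keep their labels, and (D1)--(D4) are preserved. If both
lines bounding a row are erased, then no edge that is still diagonal had an
end in that row. So the nodes of that row are no longer needed as
witnesses. The reductions below delete only such nodes, and they identify
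only nodes in a common cell. Hence they preserve (D3) and (D4), and we need
only check (D1) and (D2).

\head{All edges are diagonal}
Suppose that an edge $xy$ is not diagonal. By symmetry, let $x$ and $y$ lie
in the same row.

If $\{x,y\}$ is a whole component of the graph, erase both lines bounding
this row, and delete $x$ and $y$. The deleted edges are parallel, and their
number is even by (D1), so (D2) survives. We have lost two nodes and two
lines, a contradiction.

Otherwise, erase the line crossed by $xy$, if there is one. Identify $x$
with $y$ and delete the resulting loops, which cross no remaining line. The
new node has even degree, and this degree is positive because some edge
leaves $\{x,y\}$. We have lost one node and at most one line, again a
contradiction.

\head{There are no turns}
Suppose that a node $z$ has degree two and that its two edges do not point
in opposite directions. By symmetry, let their other ends $x,y$ lie in the
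same column. By (D3), one of $x,y$ is in the row above $z$ and the other is
in the row below. They are not adjacent, as all edges are diagonal. Erase
both lines bounding the row of $z$, delete $z$, and identify $x$ with $y$.
The new node has even degree $\deg x+\deg y-2\ge2$. The two deleted edges
crossed the same vertical line, so (D2) survives. We have lost two nodes
and two lines, a contradiction.

\head{A single diagonal}
By (D3), a node has at most one edge in each of the four diagonal
directions. So it has either two opposite edges or all four. Continuing
straight through every node, we split the edges into closed straight
trails. Each trail passes through every row.

By symmetry, let $m\ge n$. Since $N<2m$, some row contains just one node
$z$. The line below this row is crossed by exactly half of the edges at $z$
and by no others, so $\deg z=2$ by (D2). Consequently there is only one
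trail, and it goes around the rows once. It has $m$ edges, and each row
contains exactly one node.

A node in a row of an edge is now an end of that edge. Thus (D4) says that
any two edges with the same label have a common column. Among five
consecutive edges of the trail, three have the same label, and two of these
three are two or three steps apart. Since $n\ge5$, these two edges have no
common column. This contradiction proves the lemma.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:diagram} and~\ref{lem:merge}, the number of crossings is
at most
\[
 mn-(m+n-4)=(m-1)(n-1)+3.
\]
We gain the last unit by parity, as in \cite[Proposition~2.2]{Ack26}. The
right-hand side is odd, whereas two Jordan curves cross an even number of
times.
\end{proof}

\subsection{Attainment of the bound}

The lower bound goes back to~\cite{DMS93}; see also
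\cite[Figure~1(c)]{AKR22}. We include a construction for completeness.
Start with two triangles that form a hexagram, so that every side misses
exactly one side of the other triangle. Choose a blue side $p$ and a red
side $q$ that cross. Replace $p$ by a thin simple zigzag of $m-2$ segments
with the same endpoints, each segment running along almost all of $p$.
Replace $q$ by such a zigzag of $n-2$ segments. If the zigzags are thin
enough, both polygons are simple, and two sides cross exactly when the
triangle sides they come from do. So there are $(m-2)+(n-2)+1$ disjoint
pairs and $(m-1)(n-1)+2$ crossings. Moving the vertices slightly keeps
these crossings and turns the supporting lines into a simple arrangement.
This completes the proof of Theorem~\ref{thm:main}.

\subsection*{AI usage}
This note and its proofs were produced by an AI system. No step depends on
a computation.

\begin{thebibliography}{CKK+03}

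\bibitem[Ack26]{Ack26}
E.~Ackerman, \emph{Intersections of odd polygons revisited},
arXiv:2611.24343, 2026.

\bibitem[AKR22]{AKR22}
E.~Ackerman, B.~Keszegh, and G.~Rote, \emph{An almost optimal bound on the
number of intersections of two simple polygons}, Discrete Comput. Geom.
\textbf{68} (2022), 1049--1077.

\bibitem[Bak26]{Bak26}
E.~Bakaev, \emph{The maximum number of intersections of two pseudolinear
polygons}, arXiv:2611.37919, 2026.

\bibitem[\v{C}KK+03]{CKK03}
J.~{\v C}ern{\'y}, J.~K{\'a}ra, D.~Kr{\'a}l', P.~Podbrdsk{\'y},
M.~Sot{\'a}kov{\'a}, and R.~{\v S}{\'a}mal, \emph{On the number of
intersections of two polygons}, Comment. Math. Univ. Carolin. \textbf{44}
(2003), 217--228.

\bibitem[DMS93]{DMS93}
M.~B. Dillencourt, D.~M. Mount, and A.~Saalfeld, \emph{On the maximum
number of intersections of two polyhedra in 2 and 3 dimensions}, Proc. 5th
Canadian Conference on Computational Geometry, 1993, pp.~49--54.

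\bibitem[Seo26]{Seo26}
J.~Y. Seo, computer-assisted proof of the bound for straight sides, 2026.
Cited as described in \cite{Ack26} and \cite{Bak26}.

\end{thebibliography}

\end{document}
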